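\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cR{\mathcal{R}}
\def\cU{\mathcal{U}}
\def\cW{\mathcal{W}}

\newtheorem*{teo*}{Main Theorem}
\newtheorem{teo}{Theorem}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{obs}{Remark}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\interior}{Int}
\DeclareMathOperator{\gap}{gap}

\title[Tame dynamics without robust transitivity]{A short construction of tame dynamics without robust transitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonatti, Crovisier, Gourmelon and Potrie have shown that a robustly isolated chain-recurrence class may fail to be transitive for a dense set of perturbations, even when it is partially hyperbolic with one-dimensional center.

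We give a simpler proof of their theorem, with all its conclusions and in every dimension $d\geq 3$. The example is defined by three maps of the line and is inserted in a flow box of a gradient flow. The isolated points of the class come from the sum of two inequalities, and its recurrence comes from one contraction estimate.
\end{abstract}

\maketitle

\section{Introduction}

The recurrent dynamics of a hyperbolic diffeomorphism splits into finitely many transitive pieces. For an arbitrary diffeomorphism $f$ of a closed manifold $M$, two substitutes for these pieces are in common use.
\begin{itemize}
\item[--] The \emph{homoclinic class} $H(p)$ of a hyperbolic periodic point $p$ is the closure of the set of transverse homoclinic points of its orbit. Two hyperbolic periodic orbits are \emph{homoclinically related} when the unstable manifold of each one cuts the stable manifold of the other transversally.
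\item[--] The \emph{chain-recurrent set} $\cR(f)$ consists of the points that lie on periodic $\varepsilon$-pseudo-orbits for all $\varepsilon>0$. Two points belong to the same \emph{chain-recurrence class} when these pseudo-orbits can be chosen to pass through both \cite{Co}.
\end{itemize}
For $C^1$-generic diffeomorphisms, an isolated chain-recurrence class is a homoclinic class, hence is transitive \cite{BC}. Bonatti and Crovisier asked whether this transitivity is robust \cite[problem 1.3]{BC}. The following theorem of Bonatti, Crovisier, Gourmelon and Potrie shows that it need not be, even for \emph{tame} systems, whose classes are all robustly isolated. The purpose of this paper is to prove it in a simpler way.

\begin{teo*}[\cite{BCGP}]
Let $\dim(M)\geq 3$ and $1\leq r\leq\infty$. There are a non-empty $C^1$-open set $\cU\subset\Diff^r(M)$, a $C^r$-dense subset $\cD\subset\cU$ and an open set $U\subset M$ such that:
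\begin{itemize}
\item[(I)] $\cC_f:=U\cap\cR(f)$ is a chain-recurrence class for each $f\in\cU$;
\item[(II)] $\cC_f$ is not transitive when $f\in\cD$;
\item[(III)] $\cC_f$ is partially hyperbolic with one-dimensional center for each $f\in\cU$.
\end{itemize}
Furthermore, the following properties hold on $\cU$.
\begin{itemize}
\item[(1)] All the hyperbolic periodic points of $\cC_f$ have the same homoclinic class $H_f\subset\cC_f$. Those with equal stable dimensions are homoclinically related.
\item[(2)] There are hyperbolic fixed points $p,q\in\cC_f$ with $\dim E^s_p=\dim E^s_q+1$ such that $\cC_f$ is the disjoint union of $H_f$ and $W^u(p)\cap W^s(q)$. Each point of the second set is isolated in $\cC_f$.
\item[(3)] $\cD=\{f\in\cU:\ W^u(p)\cap W^s(q)\neq\emptyset\}$, and $\cD$ is a countable union of submanifolds of codimension one.
\item[(4)] $\cR(f)\setminus\cC_f$ consists of finitely many hyperbolic fixed points, which vary continuously with $f$.
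\end{itemize}
\end{teo*}

\begin{obs}
The proof allows any dimensions $s,u\geq1$ with $s+1+u=\dim(M)$ for the strong bundles. The points in (4) are the continuations of the critical points of a Morse function, which may be prescribed.
\end{obs}

The only earlier proof that we know is the one of \cite{BCGP}, also presented in \cite{Po}. Isolated heteroclinic points occur as well in the step skew products studied in \cite{DGR}. In the opposite direction, when the whole manifold is partially hyperbolic with one-dimensional center, a $C^1$-open and dense set of systems are either robustly transitive or have a proper trapping region \cite{CP}.
\medskip

The general plan is taken from \cite{BCGP}. One starts from a skew product over a horseshoe, puts $p$ and $q$ at the two central ends of the class, and connects them by a perturbation at a non-recurrent point. The three main steps are done differently (we compare with the arXiv version of that paper).
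\begin{itemize}
\item[--] \emph{Isolated points.} In \cite{BCGP} they are obtained from the geometry of cuspidal points (see also \cite{BD2}) and an inclination lemma for families of oriented half-plaques. Here we follow one explicit function of the difference of two orbits, in the spirit of the Lyapunov functions of Lewowicz \cite{Le}. The general criterion of \cite{BCGP} for cuspidal points is not needed, and we do not reprove it.
\item[--] \emph{Global dynamics.} We use a plug in a flow box, a device that goes back to Wilson \cite{Wi}. Any orbit that leaves the horseshoe jumps past the class in one step. So the way the horseshoe folds plays no role, and no trapping disc or extra sink has to be built.
\item[--] \emph{Recurrence.} The two blender-horseshoes, the growth of strips and the four central regions of \cite{BCGP} are replaced by lemma~\ref{l.cover}, which uses only the maps $t\mapsto t/2$ and $t\mapsto t+4$. The underlying phenomenon is still the blender of Bonatti and D\'\i az \cite{BD1}, seen through the covering property \cite{NP,BKR} and through families of discs \cite{BBD}. The contraction argument is modelled on the one for iterated function systems \cite{Hu}. No strong invariant lamination is used.
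\end{itemize}

\section{An inequality that produces isolated points}

\subsection{Preliminaries}
We use the following classical facts (see \cite{Co,KH,BDV}).
\begin{itemize}
\item[(F1)] The compact invariant set $\cR(f)$ varies upper semi-continuously with $f$, as does the maximal invariant set in a given compact set. If $V$ is open and $f(\overline V)\subset V$, then $f^{-1}(V)\setminus V$ is disjoint from $\cR(f)$. A fixed point that is isolated in $\cR(f)$ is a class by itself.
\item[(F2)] A hyperbolic fixed point has a continuation for $C^1$-close diffeomorphisms, which is the only orbit contained in some fixed neighborhood. Compact parts of its invariant manifolds vary continuously in the $C^1$-topology. The local invariant manifolds are graphs of functions that are jointly $C^1$ in the point and in $f\in\Diff^1(M)$.
\item[(F3)] Homoclinic classes are transitive, and homoclinically related points have the same class. If $p$ is fixed and $H(p)\neq\{p\}$, then the periodic points of $H(p)\setminus\{p\}$ are dense in $H(p)$.
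\item[(F4)] An invariant compact set is \emph{partially hyperbolic} if it has a dominated splitting $E^{ss}\oplus E^c\oplus E^{uu}$ whose extremal bundles are non-trivial and, respectively, uniformly contracted and expanded. The nearby invariant compact sets of $C^1$-close diffeomorphisms then have the same property, with nearby bundles.
\end{itemize}
The last assertion of (F2) comes from Irwin's proof of the stable manifold theorem \cite{Ir}. That proof applies the implicit function theorem to the equation $z_{n+1}=f(z_n)$ on bounded sequences, and this equation is $C^1$ in the pair $(f,(z_n))$.

\subsection{The mechanism}
Points of $\RR^d=\RR^s\times\RR\times\RR^u$ are written $z=(x,t,y)$ and vectors $v=(\xi,\tau,\eta)$. All norms are maximum norms. Let
$$Q(v)=\tau+2|\eta|-|\xi|.$$
The \emph{reversal} of a map $f$ is the map $f^{-1}$ read in the coordinates $(y,20-t,x)$.

Fix $L\geq4$ and a homeomorphism $f$ of a compact set $\Lambda\subset\RR^d$. A pair of points $(z,z')$ of $\Lambda$, with $z'-z=v=(\xi,\tau,\eta)$, is \emph{regular with rate} $\lambda\in[2/L,L/2]$ if
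$$\big|f(z')-f(z)-(\xi/L,\ \lambda\tau,\ L\eta)\big|\leq\frac{|v|}{4L}.$$
For a fixed point $q\in\Lambda$ we consider two assumptions.
\begin{itemize}
\item[(H1)] Any two sufficiently close points of $\Lambda$ form a regular pair.
\item[(H2)] If $z\in\Lambda$ is close enough to $q$, then for every $z'\in\Lambda$ with $Q(z'-z)>0$ the pair $(z,z')$ is regular with rate $2$.
\end{itemize}

\begin{prop}\label{p.isolated}
Assume that (H1) and (H2) hold for $f$ at $q$, and for the reversal of $f$ at a fixed point $p$. Then any $z\in\Lambda$ such that $f^{-n}(z)\to p$ and $f^n(z)\to q$ as $n\to+\infty$ is isolated in $\Lambda$.
\end{prop}

\subsection{Proof of proposition~\ref{p.isolated}}
Take a regular pair with rate $\lambda$ and $Q(v)>0$, and let $v'=f(z')-f(z)$. The function $Q$ is $4$-Lipschitz and $|v|\leq Q(v)+2|\eta|+|\xi|$. Hence
\begin{equation}\label{e.Q}
\begin{split}
Q(v')&\geq\lambda Q(v)+2(L-\lambda)|\eta|+(\lambda-1/L)|\xi|-|v|/L\\
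&\geq(\lambda-1/L)\,Q(v)>0.
\end{split}
\end{equation}

Now let $z$ be as in the statement, and choose $N$ such that (H2) applies to $f^n(z)$ for all $n\geq N$. By (H1), if $z'\in\Lambda$ is close to $z$, the pairs $(f^n(z),f^n(z'))$ with $0\leq n<N$ are regular. Put $Q_n=Q(f^n(z')-f^n(z))$. If $Q_0>0$, then \eqref{e.Q} gives $Q_N>0$ and, by induction with (H2), $Q_{n+1}\geq\frac32Q_n$ for all $n\geq N$. This is impossible since $\Lambda$ is bounded. So $Q_0\leq0$.

The same argument applies to the reversal. Therefore $z'-z=(\xi,\tau,\eta)$ satisfies
$$\tau+2|\eta|-|\xi|\leq0\qquad\text{and}\qquad-\tau+2|\xi|-|\eta|\leq0.$$
Adding these inequalities gives $\xi=0$ and $\eta=0$. Then $\tau=0$, so $z'=z$. \qed

\section{The example}

Let $d=\dim(M)=s+1+u$, with $s,u\geq1$.

\subsection{The initial diffeomorphism}
Choose smooth increasing diffeomorphisms $g_1,g_2,g_3$ of $\RR$ such that:
\begin{itemize}
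\item[(P1)] $g_i(t)>t$ for $t\notin[0,20]$, and $g_i(t)=t+50$ for $|t|$ large;
\item[(P2)] $g_1(t)=t/2$ on $[-10,17]$, and $g_1(18)=22$;
\item[(P3)] $g_2(t)=20-g_1^{-1}(20-t)$, so that $g_2(t)=2t-20$ on $[12,25]$ and $g_2(-2)=2$;
\item[(P4)] $g_3(t)=t+4$ on $[-14,30]$.
\end{itemize}
These conditions are compatible, since (P1) for $g_2$ follows from (P1) for $g_1$.

Fix $\kappa\geq2$ with $1/\kappa\leq g_i'\leq\kappa$, and set $L=20\kappa$ and $\rho=1/(200\kappa)$. Take three points $x_i\in\RR^s$ with norms at most $\rho/2$ and mutual distances at least $\rho/2$, and three such points $y_i\in\RR^u$. Define
$$F_i(x,t,y)=\big(x_i+x/L,\ g_i(t),\ L(y-y_i)\big),$$
$$B=\{|x|\leq\rho,\ -10\leq t\leq30,\ |y|\leq\rho\},\qquad U=\interior(B).$$
The sets $A_i=B\cap F_i^{-1}(B)$ are three disjoint boxes.

\begin{prop}\label{p.plug}
There are a chart of $M$ containing $B$ and a smooth diffeomorphism $f_0$ of $M$ such that:
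\begin{itemize}
\item[(a)] $B\cap f_0^{-1}(B)=A_1\cup A_2\cup A_3$, and $f_0=F_i$ near $A_i$;
\item[(b)] apart from finitely many hyperbolic fixed points outside $B$, every chain-recurrent orbit of $f_0$ is contained in $U$.
\end{itemize}
\end{prop}

\begin{proof}
Write $w=(x,y)$ and $C_i(k)=\{|x|\leq k\rho,\ |y-y_i|\leq k\rho/L\}$. As $L\geq40$, the boxes $C_i(3)$ are disjoint, and there are smooth maps $\alpha,\beta$ such that $\alpha(y)=x_i$ for $|y-Ly_i|\leq3\rho$ and $\beta(x)=Ly_i$ for $|x-x_i|\leq3\rho/L$. Apply successively
$$(x,y)\mapsto(x/L,Ly),\quad(x,y)\mapsto(x+\alpha(y),y),\quad(x,y)\mapsto(x,y-\beta(x)).$$
On $C_i(3)$ the result is $(x_i+x/L,L(y-y_i))$. Each of the three maps is the time-one map of a vector field. Cut these fields off outside a large ball and compose their time-$\theta$ maps. This gives a compactly supported isotopy $\Phi_\theta$ of $\RR^{d-1}$, with $\Phi_0=\mathrm{id}$ and with $\Phi_1$ given by the same formula on $C_i(3)$.

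Take bump functions $\chi_i\colon\RR^{d-1}\to[0,1]$, supported in $C_i(3)$ and equal to $1$ near $C_i(1)$, and a compactly supported bump function $\theta\colon\RR\to[0,1]$ equal to $1$ near $[-10,30]$. Set
$$g_w(t)=\sum_i\chi_i(w)g_i(t)+\Big(1-\sum_i\chi_i(w)\Big)(t+50),$$
$$F(w,t)=\big(\Phi_{\theta(t')}(w),\,t'\big),\quad\text{where }t'=g_w(t).$$
Each $g_w$ is an increasing diffeomorphism satisfying (P1). So $F$ is a diffeomorphism of $\RR^d$, equal to the translation $S(w,t)=(w,t+50)$ outside a compact set. It coincides with $F_i$ near $A_i$. Suppose that $(w,t)$ and its image are both in $B$. Then $t'-t<50$, so $w$ belongs to some $C_i(3)$. The formula for $\Phi_1$ then forces $w\in C_i(1)$, and so $(w,t)\in A_i$. Thus $F$ satisfies (a).

Let $R$ be so large that $B$ and the support of $S^{-1}\circ F$ lie in $\{|t|<R-50\}$. Take a Morse function $\varphi$ on $M$. After an affine change of $\varphi$, the interval $[-R,R]$ consists of regular values in its range. Choose a metric with $\|\nabla\varphi\|=1$ on $\varphi^{-1}([-R,R])$. The gradient flow identifies this set with $\varphi^{-1}(0)\times[-R,R]$. There $\varphi=t$, and the time-$50$ map $G$ of the flow adds $50$ to $t$ when $t\leq R-50$. Choose a chart $\RR^{d-1}\subset\varphi^{-1}(0)$, extend $S^{-1}\circ F$ to $M$ by the identity, and put $f_0=G\circ(S^{-1}\circ F)$. Then (a) holds, and the critical points of $\varphi$ are hyperbolic fixed points of $f_0$.

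By (P1), $\varphi(f_0(z))>\varphi(z)$ whenever $z$ is not critical and $\varphi(z)\notin[0,20]$. Also $f_0$ maps $\{\varphi\geq0\}$ into itself. So it maps $\{\varphi\geq c\}$ into $\{\varphi>c\}$ for each regular value $c\notin[0,20]$. For $z$ as above, there is such a value strictly between $\varphi(z)$ and $\varphi(f_0(z))$, and (F1) gives $z\notin\cR(f_0)$.

A non-critical chain-recurrent orbit therefore stays in $\{0\leq\varphi\leq20\}$. It never jumps by $50$, so its $w$-coordinate always belongs to $\bigcup C_i(3)$, and hence also to $\bigcup\Phi_1(C_i(3))$. This gives $|x|,|y|\leq\rho/2+3\rho/L<\rho$ and proves (b).
\end{proof}

The reversal of $f_0$ satisfies the same description, with $s,u$ exchanged and with the indices $1,2$ exchanged. So every statement below has a reversed version, which we use without further proof.

\subsection{Properties that persist under perturbation}\label{ss.robust}
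Fix disjoint compact boxes $N_i$, neighborhoods of the $A_i$, on which $f_0=F_i$. Fix $0<\delta\leq\rho/10$ such that $N_i$ contains the closed $\delta$-neighborhood of $A_i$. We let $\cU$ be a $C^1$-open neighborhood of $f_0$ in $\Diff^r(M)$ on which the properties below and their reversed versions hold. For $f\in\cU$ we put $\Lambda=\bigcap_{n\in\ZZ}f^n(B)$.

\begin{description}
\item[Branches] The set $B\cap f^{-1}(B)$ is the union of its three compact parts $B_i\subset N_i$. On $N_i$ the map $f-F_i$ is bounded by $\delta$ and is $\delta$-Lipschitz. So for $z,z'\in N_i$ with $z'-z=v=(\xi,\tau,\eta)$,
\begin{equation}\label{e.pair}
\big|f(z')-f(z)-(\xi/L,\ \lambda\tau,\ L\eta)\big|\leq\delta|v|,
\end{equation}
where $\lambda$ is the value of $g_i'$ at some point between $t(z)$ and $t(z')$.
\smallskip

\item[Localization] One has $\Lambda\subset U\cap\{-1<t<21\}$. Indeed, for $f_0$ the points of $\Lambda$ satisfy $|x|,|y|<\rho$. By (P1), points with $t>20$ leave $B$ in the future and points with $t<0$ leave it in the past. One concludes with (F1).
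\smallskip

\item[Tameness] One has $\cR(f)\subset\Lambda\cup P$, where the finite set $P\subset M\setminus B$ is the continuation of the fixed points in (b). Indeed, by (F1) a chain-recurrent orbit stays either near $\cR(f_0)\cap U$ or near one of these points, and (F2) applies.
\smallskip

\item[Partial hyperbolicity] For $f_0$ the splitting $\RR^s\oplus\RR\oplus\RR^u$ is partially hyperbolic on $\Lambda$. By (F1) and (F4), $\Lambda$ is partially hyperbolic for $f$, with bundles as close as we wish to these.
\smallskip

\item[Fixed points] The map $F_1$ has a hyperbolic fixed point in $A_1$ with $t=0$, and $F_2$ has one in $A_2$ with $t=20$. Their continuations $p,q\in\Lambda$ have stable dimensions $s+1$ and $s$. The manifold $W^s(p)$ contains a $C^1$ graph
$$\Pi=\{y=\psi(x,t):\ |x|\leq\rho,\ 0\leq t\leq17\},$$
where $\psi$ is $\frac12$-Lipschitz and $|\psi|<\rho$. For $f_0$ this holds with $\psi$ constant, by (P2), and it persists by (F2).
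\smallskip

\item[Ends] Since $g_1(18)=g_3(18)=22$ and $t<21$ on $\Lambda$, one has
\begin{equation}\label{e.end}
\Lambda\cap\{t\geq18\}\subset B_2.
\end{equation}
On $N_2\cap\{18\leq t\leq21\}$ the map $f_0$ is affine and hyperbolic. By (F1) and (F2), the only orbit of $f$ in this set is $q$. Looking at $\omega$-limit sets, we get:
\begin{equation}\label{e.return}
\text{if $z\in\Lambda\setminus W^s(q)$, then $t(f^n(z))<18$ for infinitely many $n\geq0$.}
\end{equation}

\item[Assumptions (H1) and (H2)] Close points of $\Lambda$ lie in the same $B_i$, and $\delta\leq1/(4L)$, so \eqref{e.pair} gives (H1). If $z,z'\in\Lambda$ satisfy $t(z)>19$ and $Q(z'-z)>0$, then $t(z')>t(z)-4\rho>18$. By \eqref{e.end} and (P3), the estimate \eqref{e.pair} holds with $\lambda=2$. This is (H2).
\end{description}

\subsection{Discs and their central position}
A \emph{$u$-disc} is a subset $\Delta\subset B$ which is the graph of a $1$-Lipschitz $C^1$ map $y\mapsto(x,t)$ defined on $\{|y|\leq\rho\}$. We denote by $\Delta(y)$ its point above $y$. Its \emph{height} is the $t$-coordinate of $\Delta(0)$; on $\Delta$, the coordinate $t$ differs from the height by at most $\rho$. For $z\in B$ we set
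$$\gap(z,\Delta)=|z-\Delta(y(z))|.$$
This number lies between the distance from $z$ to $\Delta$ and twice that distance.

When both the height $h$ and $g_i(h)$ belong to $(-9,29)$, we define the \emph{transform} $\Delta^i=f(\Delta\cap B_i)$. The next lemma is the usual graph transform estimate.

\begin{lema}\label{l.graph}
The set $\Delta^i$ is a $u$-disc on which $|t-g_i(h)|<0.01$ and on which $f^{-1}$ is $\frac12$-Lipschitz. If $z\in B_i$, and if $g_i'\leq\mu$ on an interval containing $t(z)$ and $t(\Delta)$, then
$$\gap(f(z),\Delta^i)\leq1.01\,\mu\,\gap(z,\Delta).$$
\end{lema}

\begin{proof}
Let $E$ be the $y$-component of $f-F_i$. Above the cube $|y-y_i|\leq(\rho+\delta)/L$, the disc $\Delta$ lies in $N_i$, and this part contains $\Delta\cap B_i$. For $|y'|\leq\rho$, the map $y\mapsto y_i+(y'-E(\Delta(y)))/L$ is a contraction of the cube. So exactly one point of this part has its image above $y'$. That image satisfies $|x|\leq\rho/2+\rho/L+\delta<\rho$ and $|t-g_i(h)|\leq\kappa\rho+\delta<0.01$, hence lies in $B$.

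The difference of two points of $\Delta\cap B_i$ satisfies $|v|=|\eta|$. By \eqref{e.pair}, the difference of their images has a $y$-component of norm at least $(L-\delta)|v|$, and other components of norm at most $(\kappa+\delta)|v|$. This gives the first assertion.

Let $z'\in\Delta\cap B_i$ be such that $f(z')$ and $f(z)$ have the same $y$-coordinate, and let $v=z'-z$. By \eqref{e.pair}, $|\eta|\leq\delta|v|$ and $\gap(f(z),\Delta^i)\leq(\mu+\delta)|v|$. As $\Delta$ is $1$-Lipschitz, $|v|\leq\gap(z,\Delta)+\delta|v|$. Finally $(\mu+\delta)/(1-\delta)\leq1.01\mu$, because $\mu\geq1/\kappa$.
\end{proof}

By reversal one defines \emph{$s$-discs} $\sigma$, which are graphs over $\{|x|\leq\rho\}$, and their transforms $f^{-1}(\sigma)\cap B_i$. The \emph{itinerary} of $z\in\Lambda$ is the sequence of indices of the sets $B_i$ that it visits. Since $-1<t<21$ on $\Lambda$, a $u$-disc through $z$ can be transformed indefinitely along the future itinerary, and an $s$-disc along the past one.

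\begin{lema}\label{l.cut}
A $u$-disc $\Delta$ that meets $\{-1<t<18\}$ cuts $W^s(p)$ transversally.
\end{lema}

\begin{proof}
By (P3), $\Delta^2$ lies in $\{1<t<17\}$. It is a $1$-Lipschitz graph over $y$, and $\Pi$ is a $\frac12$-Lipschitz graph over $(x,t)$. So they meet, by the contraction principle, and the intersection is transverse.
\end{proof}

For $f_0$, the local unstable manifold of $p$ is a flat $u$-disc. By (F2), after reducing $\cU$, it continues as a $\frac12$-Lipschitz $u$-disc $\Delta_p$, which is a neighborhood of $p$ in $W^u(p)$ and satisfies $\Delta_p^1=\Delta_p$. In the same way the local stable manifold of $q$ is a $\frac12$-Lipschitz $s$-disc $\sigma_q\subset B_2$.

Let $\cW$ be the family of discs obtained from $\Delta_p$ by finitely many transforms, and let $\cW'$ be the subfamily obtained with the indices $1$ and $3$ only. Let $K$ and $K'$ be the closures of the unions of these families. Each $\Delta\in\cW$ is contained in $W^u(p)$, and $f^{-n}(\Delta)$ has diameter at most $2^{-n}$ for all $n\geq0$.

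\begin{lema}\label{l.cover}
Every $s$-disc with height in $[1,22]$ meets $K'$.
\end{lema}

\begin{proof}
Write $\gap(\sigma,\Delta)=\min_{z\in\sigma}\gap(z,\Delta)$ and
$$m=\sup_\sigma\ \inf_{\Delta\in\cW'}\gap(\sigma,\Delta),$$
where $\sigma$ runs over the $s$-discs with height in $[1,22]$. By compactness of the discs, it is enough to show that $m=0$. Transforming $\Delta_p$ repeatedly with the index $3$ gives heights within $0.1$ of $0,4,\dots,20$. Hence $m<3$.

Let $\sigma_0$ be an $s$-disc with height in $[1,22]$. Transform it with the index $3$ as long as the height is at least $6$. Each step subtracts $4$ from the height, up to an error of $0.01$. We get discs $\sigma_0,\dots,\sigma_k$, where $0\leq k\leq5$ and $\sigma_k$ has height in $[1,6)$. One more transform, with the index $1$, gives a disc $\sigma_{k+1}$ with height in $[1,13]$.

Given $e\in(m,3)$, choose $\Delta\in\cW'$ with $\gap(\sigma_{k+1},\Delta)<e$. Both discs lie in $\{-3<t<17\}$, where $g_1'=\frac12$. Lemma~\ref{l.graph} gives $\gap(\sigma_k,\Delta^1)\leq0.505\,e$. Now transform $\Delta^1$ with the index $3$, $k$ times, and compare the results with $\sigma_{k-1},\dots,\sigma_0$. Each step multiplies the gap by at most $1.01$. The gaps stay below $3$, so all these transforms are defined. The last disc belongs to $\cW'$, and its gap to $\sigma_0$ is at most $0.505\cdot1.01^5\,e<0.6\,e$. Letting $e$ tend to $m$, we get $m\leq0.6\,m$.
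\end{proof}

\subsection{Properties (I), (II) and (III)}

\begin{prop}\label{p.dense}
One has $\Lambda\subset K$ and $\Lambda\setminus W^s(q)\subset H(p)$.
\end{prop}

\begin{proof}
Let $z\in\Lambda$. If $z\in W^u(p)$, some backward iterate of $z$ lies in $\Delta_p$. Transforming along its itinerary shows that $z$ lies on a disc of $\cW$.

Otherwise, the reversed version of \eqref{e.return} gives arbitrarily large $n$ such that $t(f^{-n}(z))>2$. Take an $s$-disc through $z$ and transform it $n$ times along the past itinerary. The resulting disc contains $f^{-n}(z)$, so it contains a point $z'\in K$ by lemma~\ref{l.cover}. The points $z',\dots,f^n(z')$ lie on the successive $s$-discs, hence in $B\cap\{-2<t<22\}$. The $u$-discs that pass near them can thus be transformed, and the gap estimate of lemma~\ref{l.graph} shows inductively that these points belong to $K$. Since $|f^n(z')-z|\leq2^{-n}$ and $K$ is closed, $z\in K$.

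Assume now that $z\in\Lambda\setminus W^s(q)$. By \eqref{e.return} there are arbitrarily large $n$ with $t(f^n(z))<18$. Choose $\Delta\in\cW$ so close to $f^n(z)\in K$ that it meets $\{-1<t<18\}$ and that $f^{-n}(\Delta)$ comes within $2^{-n}$ of $z$. The set $f^{-n}(\Delta)$ has diameter at most $2^{-n}$, and by lemma~\ref{l.cut} it contains a transverse homoclinic point of $p$. So $z\in H(p)$.
\end{proof}

\begin{cor}\label{c.class}
One has $H(p)=H(q)$. The set $\Lambda=U\cap\cR(f)$ is a chain-recurrence class, and is the disjoint union of $H(p)$ and $\Gamma:=W^u(p)\cap W^s(q)$. The points of $\Gamma$ are isolated in $\Lambda$, and $\Lambda$ is not transitive if $\Gamma\neq\emptyset$.
\end{cor}

\begin{proof}
By the tameness property, non-periodic chain-recurrent points belong to $\Lambda$. In particular $H(p)\cup H(q)\subset\Lambda$. Lemma~\ref{l.cut}, applied to $\Delta_p^3$, shows that $H(p)\neq\{p\}$; by reversal $H(q)\neq\{q\}$. The periodic points of $H(q)\setminus\{q\}$ are not in $W^s(q)$, so they belong to $H(p)$ by proposition~\ref{p.dense}. With (F3) this gives $H(q)\subset H(p)$, and equality follows by reversal.

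As $H(p)$ is transitive and contains $p$ and $q$, the set $H(p)\cup\Gamma$ lies in one chain-recurrence class. In particular $\Gamma\subset\Lambda$. Proposition~\ref{p.dense} and its reversed version give $\Lambda\setminus\Gamma\subset H(p)$. Thus $\Lambda=H(p)\cup\Gamma$ and $\cR(f)=\Lambda\cup P$. By (F1) each point of $P$ is a class by itself, so $\Lambda$ is a whole class.

By proposition~\ref{p.isolated}, any $z\in\Gamma$ is isolated in $\Lambda$. It is not a homoclinic point of $p$, so it does not belong to $H(p)$. A dense orbit in $\Lambda$ would have to contain $z$. But the closure of the orbit of $z$ meets $H(p)$ only at $p$ and $q$, whereas $H(p)$ is infinite.
\end{proof}

We set $\cC_f=\Lambda$, $H_f=H(p)$ and $\cD=\{f\in\cU:\ \Gamma\neq\emptyset\}$. Together with section~\ref{ss.robust}, the corollary gives (I), (II), (III), (2) and (4).

\subsection{The remaining properties}
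Since $H(p)=H(q)$, property (1) follows from the next statement.

\begin{cor}
Any hyperbolic periodic point $z\in\Lambda$ is homoclinically related to $p$ or to $q$.
\end{cor}

\begin{proof}
By partial hyperbolicity, the stable dimension of $z$ is $s+1$ or $s$. By reversal we may assume that it is $s+1$. Near $z$, the manifolds $W^s(z)$ and $W^u(z)$ are then graphs with small slope, over $(x,t)$ and over $y$ respectively. Since $z\in K$, discs of $\cW$ pass arbitrarily close to $z$, and those that are close enough cut $W^s(z)$ transversally.

Extend a small neighborhood of $z$ in $W^u(z)$ to a $u$-disc, and transform it $n$ times along the itinerary of $z$. The new disc is the image by $f^n$ of a piece of diameter at most $2^{-n}$ containing $z$. So it lies in $W^u(f^n(z))$ when $n$ is large. By \eqref{e.return} we can also require $t(f^n(z))<18$. The disc then cuts $W^s(p)$ transversally, by lemma~\ref{l.cut}.
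\end{proof}

It remains to study $\cD$. The submanifolds in (3) will be regular level sets of $C^1$ functions defined on open subsets of $\cU$.

\begin{prop}
The set $\cD$ is $C^r$-dense in $\cU$. It is a countable union of submanifolds of codimension one.
\end{prop}

\begin{proof}
Given a small ball $V$ centered at a point $z\in B$, take a bump function $\chi$ supported in $V$ and equal to $1$ near $z$, and put $T_v(\zeta)=\zeta+\chi(\zeta)v$. For small $v\in\RR^d$ this defines a diffeomorphism of $M$, which tends to the identity in the $C^\infty$-topology as $v\to0$.
\smallskip

\emph{Density.} Let $f\in\cU$. By lemma~\ref{l.cover}, some $z\in\sigma_q\subset B_2$ is a limit of points $z_n$ lying on discs of $\cW'$. The iterates $f^{-k}(z_n)$, $k\geq1$, belong to $B_1\cup B_3$ and converge to $p$. In particular $f^{-1}(z)\in B_1\cup B_3$, so $z\neq q$. We can thus choose $V$ disjoint from $B_1\cup B_3$, from $q$, and from the iterates $f^k(z)$, $k\geq1$. For $n$ large,
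$$\dots,\ f^{-2}(z_n),\ f^{-1}(z_n),\ z,\ f(z),\ f^2(z),\ \dots$$
is an orbit of $T_{z-z_n}\circ f$ going from $p$ to $q$. These diffeomorphisms belong to $\cD$ and converge to $f$ in the $C^r$-topology.
\smallskip

\emph{Codimension.} For a finite word $\omega$ in the indices $1,2,3$, let $\cU_\omega$ be the open set of $f\in\cU$ for which the iterated transform $\Delta_p^\omega$ is defined. By the contraction principle, the projections of $\Delta_p^\omega$ and $\sigma_q$ to the coordinates $(x,y)$ meet at a unique point. This intersection is interior and transverse. Above it, let $\gamma_\omega(f)$ be the $t$-coordinate of $\Delta_p^\omega$ minus that of $\sigma_q$. By (F2) and the implicit function theorem, $\gamma_\omega$ is a $C^1$ function of $f$.

Any orbit in $\Gamma$ meets $\sigma_q$, and each of its points lies on a disc of $\cW$, as in the proof of proposition~\ref{p.dense}. Hence $\cD=\bigcup_\omega\gamma_\omega^{-1}(0)$.

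Suppose that $\gamma_\omega(f)=0$ and let $z\in\Delta_p^\omega\cap\sigma_q$. Choose $V$ such that $\overline V$ meets the closure of the orbit of $z$ only at $z$. For small $a\in\RR$, replace $f$ by $T_{(0,a,0)}\circ f$. Near $z$, this leaves $\sigma_q$ unchanged and translates $\Delta_p^\omega$ by $(0,a,0)$. So $\gamma_\omega(T_{(0,a,0)}\circ f)=a$, and $0$ is a regular value of $\gamma_\omega$.
\end{proof}

This gives (3) and ends the proof of the Main Theorem.

\end{document}
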